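\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}:}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Limits of Discrete Interfaces for Transmission of\\ Correlated Sources over Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lossless transmission of two correlated sources over a two-receiver broadcast channel, and ask how good an interface between source coding and channel coding can be. We prove two results. (1) No algorithm decides whether a source pair is transmissible, or approximates the minimum number of channel uses per source sample within a fixed additive error, even when the channel is deterministic. In this case the source rate region and the channel capacity region both have single-letter descriptions, yet no interface with computable rate regions is optimal. (2) On every broadcast channel, conventional separation needs at most $(6+2\sqrt2)/7\approx1.261$ times the minimum number of channel uses. This constant is the best possible.
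\end{abstract}

\section{Introduction}

A sender observes two correlated memoryless sources $S$ and $T$, and must deliver $S$ to one receiver and $T$ to another through a broadcast channel. Han and Costa \cite{HC} asked for which sources and channels this can be done. With one receiver, the answer comes from comparing two numbers, an entropy and a capacity, each computed without reference to the other. This paper asks whether anything of the kind exists for two receivers.

Earlier work follows two approaches. The first treats the source and the channel jointly. A sufficient condition was given in \cite{HC} and corrected in \cite{KN}. Necessary conditions were given in \cite{GA,KLS,KC}. The problem has been solved for special classes, such as sources that are conditionally independent given their common part, sent over a deterministic channel. For general sources it has remained open even when the channel is deterministic.

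The second approach is separation. The sources are compressed into one common and two private messages \cite{GW}, which are then sent with a broadcast code. For noisy channels the best such code is unknown, and Marton's inner bound \cite{M79} was recently shown not to be tight \cite{HLL}. For deterministic channels the capacity region is known \cite{Han}, so both modules are understood. Even there, separation is suboptimal \cite{HC}. The only general bound on its loss that we know is the factor $2$ obtained by serving the receivers in turn \cite{MF}.

Choi and Pradhan \cite{CP} proposed to replace the three messages by an edge of a nearly semi-regular bipartite graph. They described such graphs by five rates, and obtained a rate region for each module. Their stated aim was an optimal discrete interface. They also identified the obstacle: a tuple can lie in both regions while the graph that represents the source differs in structure from the graph that the channel can carry.

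Our results are as follows. Theorem~\ref{thm:undec} shows that no computable description of the graphs can remove this obstacle. Transmissibility over deterministic broadcast channels is undecidable, and the minimum bandwidth cannot be approximated to a prescribed additive accuracy. This excludes every optimal interface with computable rate regions, and every single-letter or finite-letter solution with computably bounded auxiliary alphabets. Theorem~\ref{thm:price} determines how much any scheme can gain over the conventional interface. The worst-case ratio of bandwidths is exactly
\begin{equation}\label{eq:rho}
\rho=1+\frac1{1+2\sqrt2}=\frac{6+2\sqrt2}{7}=1.2612\ldots
\end{equation}
It also shows that a common point of the two regions of \cite{CP} does guarantee transmission once $\rho$ channel uses per sample are allowed.

Undecidability is known for exact questions about network coding and entropy vectors, with an unbounded number of terminals or variables \cite{Li,Ya}. Here there are only three terminals, and the result holds with a gap. It rests on the undecidability theorem behind the disproof of the Aldous--Lyons conjecture \cite{BCLV,BCV}. One limitation should be noted. Our alphabets grow with the Turing machine being encoded, so Theorem~\ref{thm:undec} says nothing about any one fixed channel.

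Section~\ref{sec:prelim} recalls the results that we use, and Section~\ref{sec:problem} formulates the problem. Section~\ref{sec:undec} treats undecidability. Section~\ref{sec:price} bounds the loss of separation, and Section~\ref{sec:example} gives examples that approach the bound. Section~\ref{sec:concl} concludes. Most lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

All alphabets are finite and logarithms are to base $2$. We write $[n]=\{1,\ldots,n\}$, and $d_H$ for Hamming distance.

\subsection{Broadcast Channel with Independent Messages}

Let $\mc C$ be the capacity region of a memoryless broadcast channel $p(y_1,y_2|x)$, with common rate $R_0$ and private rates $R_1,R_2$. It is closed and convex, and it is preserved when rates are lowered. By \cite{M79,GP}, it contains every nonnegative triple with
\begin{equation}\label{eq:marton}
\begin{split}
&R_0\le\min_i I(W;Y_i),\qquad R_0+R_1\le I(W,U;Y_1),\qquad R_0+R_2\le I(W,V;Y_2),\\
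&R_0+R_1+R_2\le\min_i I(W;Y_i)+I(U;Y_1|W)+I(V;Y_2|W)-I(U;V|W)
\end{split}
\end{equation}
for some Markov chain $(W,U,V)\to X\to(Y_1,Y_2)$. The channel is \emph{deterministic} if $Y_1$ and $Y_2$ are functions of $X$.

\subsection{Gray--Wyner Problem}

Let $\mc R$ be the closure of the set of rates at which $(S,T)$ can be described by a common and two private messages. By \cite{GW}, it is the convex set of triples satisfying
\begin{equation}\label{eq:gw}
R_0\ge I(S,T;Z),\qquad R_1\ge H(S|Z),\qquad R_2\ge H(T|Z)
\end{equation}
for some $p(z|s,t)$.

\subsection{Subgroup Tests}

A \emph{test} consists of a finite set $\Sigma$ of generators, a nonempty finite set $\mc W$ of words in the free group on $\Sigma$, and a family $\mc D$ of subsets of $\mc W$. An \emph{action} on $[n]$ assigns a permutation $\sigma_s$ to each generator, and hence a permutation $\sigma_w$ to each word. A point $x\in[n]$ \emph{passes} if $\{w\in\mc W:\sigma_wx=x\}\in\mc D$.

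\begin{lem}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}]\label{lem:test}
There is an algorithm that converts a Turing machine into a test and a rational $\lambda_0>0$ with the following properties. If the machine halts, then in some finite action every point passes. Otherwise, in every finite action at least a fraction $\lambda_0$ of the points fail.
\end{lem}

This is the reduction from tailored games to subgroup tests in \cite{BCLV}, composed with the main theorem of \cite{BCV}. A test is defined there as a distribution on finitely many conditions of the above kind. Requiring all the conditions of positive probability gives the form stated here.

\section{Problem Formulation}\label{sec:problem}

\subsection{Basic Concepts}

\begin{dfn}
A $(k,n,\e)$-transmission system consists of an encoder $\mc S^k\times\mc T^k\to\mc X^n$ and decoders $\mc Y_1^n\to\mc S^k$ and $\mc Y_2^n\to\mc T^k$ that reproduce $(S^k,T^k)$ with probability at least $1-\e$. A bandwidth $\kappa>0$ is \emph{achievable} if, for every $\e>0$, a $(k,\lceil\kappa k\rceil,\e)$-transmission system exists for all large $k$. The infimum of the achievable bandwidths is $\kappa^*$. The sources are \emph{transmissible} if $\kappa=1$ is achievable.
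\end{dfn}

\begin{dfn}
The bandwidth of conventional separation is $\kappa_{\rm sep}=\inf\{\kappa>0:\mc R\cap\kappa\,\mc C\ne\emptyset\}$.
\end{dfn}

We have $\kappa^*\le\kappa_{\rm sep}$. Indeed, random cyclic shifts make the three source indexes independent and uniform, and some fixed shifts perform at least as well.

\subsection{Interfaces}

In \cite{CP}, a graph with rates $(R_0,R_1,R_2,R_1',R_2')$ is a disjoint union of $2^{nR_0}$ bipartite graphs. Each has $2^{nR_1}$ left vertices of degree $2^{nR_2'}$ and $2^{nR_2}$ right vertices of degree $2^{nR_1'}$, up to factors $2^{o(n)}$. A tuple lies in the source region $\mc R_{\rm G}$ if $(S^n,T^n)$ can be encoded as an edge of some graph with at most these rates, so that the left end reliably determines $S^n$ and the right end $T^n$. It lies in the channel region $\mc C_{\rm G}$ if, for some graph with at least these rates, the two ends of a uniformly random edge can be reliably delivered to the respective receivers in $n$ channel uses.

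The next definition allows any number of parameters, with any meaning.

\begin{dfn}
An \emph{interface} assigns a nonempty compact subset of $\mb R^d$ to every source pair with rational probabilities, and another to every deterministic channel. It is \emph{computable} if an algorithm approximates these sets, to any requested Hausdorff distance, by finite sets of rational points. It is \emph{optimal} if the two sets meet whenever the sources are transmissible, and are disjoint whenever $\kappa^*>1$.
\end{dfn}

\section{Correlated Sources over Deterministic Broadcast Channels}\label{sec:undec}

\subsection{Summary of Results}

\begin{thm}\label{thm:undec}
There is an algorithm that converts a Turing machine into a source pair with rational probabilities, a deterministic broadcast channel and a rational $\delta>0$, such that:
\begin{itemize}
\item[(a)] if the machine halts, an $(n,n,0)$-transmission system exists for all large $n$;
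\item[(b)] if the machine does not halt, then $\kappa^*\ge1+\delta$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
For sources with rational probabilities and deterministic broadcast channels:
\begin{itemize}
\item[(a)] no algorithm decides transmissibility, or approximates $\kappa^*$ within a fixed additive error;
\item[(b)] no algorithm halts on all instances with $\kappa^*>1$ and on no transmissible instance;
\item[(c)] no computable interface is optimal.
\end{itemize}
\end{cor}

\pf A decision procedure would solve the halting problem. So would an approximation procedure, since grouping $r$ source samples into one multiplies $\kappa^*$, and hence the gap $\delta$, by $r$. An algorithm as in (b) would enumerate the machines that do not halt. An optimal computable interface would give such an algorithm: refine the two approximations until they show that the sets are disjoint. \done

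\begin{rem}\rm
Consider a condition made of finitely many non-strict inequalities between information quantities, with existential or universal quantifiers over distributions on computably bounded alphabets. A violation can be detected on a fine enough grid. By Corollary~\ref{cor}(b), no such necessary condition is tight for all deterministic channels. This applies in particular to the computable outer bound of \cite{KC}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:undec}}

We divide each source letter and each channel letter into $m$ sites. The natural codes copy source sites to channel sites by a permutation, and their cost depends on the number of components of an associated graph. We first show that the best permutation is uncomputable. We then design the source and channel so that no code does appreciably better than a permutation.

\step{A problem about permutations}
A \emph{block family} is a nonempty family of disjoint nonempty subsets of $[m]$. A \emph{level} is a pair $(\mc P,\mc Q)$ of block families. For blocklength $n$, the set of \emph{sites} is $\mc A=[n]\times[m]$, and $N=mn$. We repeat the blocks in every row $\{x\}\times[m]$.

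Let $\pi$ be a permutation of $\mc A$. Join sites $\alpha,\alpha'$ if they lie in one $\mc P$-block, or if $\pi(\alpha),\pi(\alpha')$ lie in one $\mc Q$-block. Call $\alpha$ \emph{exposed} if it lies in no $\mc P$-block, or if $\pi(\alpha)$ lies in no $\mc Q$-block. The \emph{score} of the level is the number of connected components that contain no exposed site.

\begin{lem}\label{lem:overlay}
There is an algorithm that converts a Turing machine into positive integers $m$ and $\gamma\le p$, a rational $\lambda\in(0,1)$, and levels $(\mc P_i,\mc Q_i)$, $i\in[p]$, whose scores $\nu_i(\pi)$ and total score $\nu(\pi)=\sum_i\nu_i(\pi)$ satisfy the following. If the machine halts, then $\nu(\pi)=\gamma n$ for some $n$ and $\pi$. Otherwise $\nu(\pi)\le(\gamma-\lambda)n$ for all $n$ and $\pi$.
\end{lem}
\pf See Appendix~\ref{app:overlay}.

\step{Choice of parameters}
Put $\lambda'=\lambda/(5m)$. Choose powers of two $D$ and $K$, in this order, with
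\begin{equation}\label{eq:par1}
p/D\le\lambda',\qquad (8Dp+4)/K\le\lambda'.
\end{equation}
Let $M=K^{p+1}$, $\mu=\log M$, $\theta=3\mu+2p\log(2D)$ and $C=2Dp(2\theta+1)+\theta+\mu+4$. Then choose integers $\ell$ and $L$, in this order, with
\begin{equation}\label{eq:par2}
C/\ell\le\lambda',\qquad p\zeta\le\lambda',\qquad\text{where }\ \zeta=2\cdot10^5M^2\,\frac{4p\ell+10\mu+9}{L}.
\end{equation}

\step{Source and channel generation}
An \emph{array} has, for each $u\in[m]$ and $i\in[p+1]$, a table of $K^i$ entries indexed by $\mb Z_{K^i}$. We call it the $i$th table at $u$. Its entries lie in $\mb F_2^\ell$ if $i\le p$, and in $\mb F_2^L$ if $i=p+1$. Given an array $X$ and a vector of \emph{addresses} $A\in\mb Z_M^m$, let $X^{(i)}[A]$ be the vector whose $u$th component is entry $A_u\bmod K^i$ of the $i$th table at $u$.

For a block family $\mc P$ and a vector $z=(z_u)_{u\in[m]}$, let $\partial_{\mc P}z$ list $z_u$ for each $u$ outside the blocks, and $z_u-z_{u'}$ for each $u$ in a block with first element $u'\ne u$. This is a linear map onto vectors with $m-|\mc P|$ components. Its kernel consists of the vectors that are constant on each block and zero elsewhere.

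Let $S$ be a uniform array and $A$ an independent uniform address vector. The second source is $T=(A,\Phi)$, where $\Phi=(\Phi_1,\ldots,\Phi_{p+1})$ and
\[
\Phi_i=\partial_{\mc P_i}S^{(i)}[A]\quad(i\le p),\qquad \Phi_{p+1}=S^{(p+1)}[A].
\]
A channel input is a triple $(Y,B,G)$ consisting of an array, an address vector and a string of
\[
g=\ell\Big(\sum_{i=1}^p|\mc Q_i|-\gamma\Big)+1
\]
bits. Receiver 1 observes $Y$. Receiver 2 observes $(B,G,\Psi)$, where
\[
\Psi_i=\partial_{\mc Q_i}Y^{(i)}[B]\quad(i\le p),\qquad \Psi_{p+1}=Y^{(p+1)}[B].
\]
Finally, let $h=\log(|\mc S||\mc T|)$, which is an integer, and put $\delta=1/(3h(L+p\ell)^2)$. From now on these symbols denote blocks of $n$ letters, so that tables and addresses are indexed by $\mc A$.

\step{Encoding and decoding when the machine halts}
Take a permutation of score $\gamma n_0$ at blocklength $n_0$. Repeating it, and using the identity on leftover rows, gives for every $n$ a permutation $\pi$ with $\nu(\pi)\ge\gamma(n-n_0)$. The encoder copies the tables and the address of each source site $\alpha$ to channel site $\pi(\alpha)$. Receiver 1 recovers $S$, and Receiver 2 recovers $A$ and $\Phi_{p+1}$.

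For $i\le p$, both $\Phi_i$ and $\Psi_i$ are linear functions of $S^{(i)}[A]$. The kernel of the second has dimension $\ell n|\mc Q_i|$. Their common kernel consists of the vectors that are constant on components and vanish at exposed sites, so it has dimension $\ell\nu_i(\pi)$. Hence $\ell(n|\mc Q_i|-\nu_i(\pi))$ bits specify $\Phi_i$ given $\Psi_i$. The total is at most $(g-1)n+\ell\gamma n_0$ bits, which fit into $G$ when $n\ge\ell\gamma n_0$. This proves (a).

\step{Reduction of an arbitrary code}
Now assume that $\kappa^*<1+\delta$. Receiver 1 has almost no spare capacity, so $Y$ can hardly depend on the source addresses. The next lemma makes the independence exact.

\begin{lem}\label{lem:normal}
For some $n$ there is a random triple $\Omega=(S,Y,f)$, consisting of two $n$-letter arrays and a map $f:\mb Z_M^{\mc A}\to\mb Z_M^{\mc A}$, with the following properties. The array $S$ is uniform, and $H(Y)\ge H(S)-N$. If $A$ is uniform and independent of $\Omega$, and $B=f(A)$, then
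\begin{equation}\label{eq:normal}
H(\Phi|A,B,\Psi)\le gn+(\mu+2)N.
\end{equation}
\end{lem}
\pf See Appendix~\ref{app:normal}.

\medskip
We work with these variables for the rest of the proof. We often use the fact that conditioning on an extra variable lowers an entropy by at most the entropy of that variable. Part (b) below is the usual averaging argument behind Shearer's inequality.

\begin{lem}\label{lem:sample}
Let $X$ be $S$ or $Y$, and let $\Xi$ be any random variable.
\begin{itemize}
\item[(a)] If $\Xi$ determines a set of entry positions of expected total length $t$ bits, then the entries of $X$ at these positions have entropy at least $t-N-H(\Xi)$ given $\Xi$.
\item[(b)] Suppose that $\Xi$ determines a set $\mc I\subseteq\mc A$, and that $J$ is uniform on $\mb Z_{K^i}^{\mc I}$ given $(X,\Xi)$. If the entries of the $i$th tables have $r$ bits, then the entries selected by $J$ satisfy
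\[
H(X^{(i)}[J]\,|\,J,\Xi)\ge r\,\E|\mc I|-\frac{N+H(\Xi)}{K^i}.
\]
\end{itemize}
\end{lem}
\pf The entropy $H(X|\Xi)$ falls short of the length of $X$ by at most $N+H(\Xi)$. The entries outside the given set contribute at most their expected length. This proves (a). For (b), add the same $j\in\mb Z_{K^i}$ to every component of $J$. This does not change the entropy in question. As $j$ varies, the $K^i$ selections exhaust the $i$th tables on $\mc I$. Now apply subadditivity and (a). \done

\step{The addresses are copied}
The last tables have very long entries, and Receiver 2 can afford to miss very few of those it needs. This forces $f$ to copy addresses site by site.

\begin{lem}\label{lem:rigid}
There are a permutation $\pi$ of $\mc A$ and permutations $\phi_\alpha$ of $\mb Z_M$, all determined by $\Omega$, such that the vector $B^*$ given by $B^*_{\pi(\alpha)}=\phi_\alpha(A_\alpha)$ satisfies $\E\, d_H(B,B^*)\le\zeta N$.
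\end{lem}
\pf See Appendix~\ref{app:rigid}.

\step{The entropy of a level}
Let $\Psi_i^*=\partial_{\mc Q_i}Y^{(i)}[B^*]$ for $i\le p$, and $\Psi^*=(\Psi_1^*,\ldots,\Psi_p^*)$. Let $Z_i$ consist of the first $i$ tables at all sites of both $S$ and $Y$. For a copying code, $(\Phi_i,\Psi_i^*)$ has entropy $\ell(N-\nu_i(\pi))$. The next lemma shows that no other relation between $S$ and $Y$ gives much less.

\begin{lem}\label{lem:level}
There is a random variable $\Theta$ that includes $(A,B,B^*)$, has $H(\Theta)\le\theta N$, and satisfies, for every $i\le p$,
\[
H(\Phi_i,\Psi_i^*|\Theta,Z_{i-1})\ge\ell\big(N-\E\nu_i(\pi)\big)-\ell N\Big(\frac1D+\frac{8D}K\Big)-2D(2\theta+1)N.
\]
\end{lem}
\pf See Appendix~\ref{app:level}.

\step{Completion of the converse}
We bound $H(\Phi,\Psi^*|\Theta)$ in two ways. Since $H(Z_p)\le4\ell NK^p$, Lemma~\ref{lem:sample}(b) with $\Xi=Z_p$ and $J=A$ gives
\[
H(\Phi_{p+1}|\Theta,Z_p)\ge LN-4\ell N/K-(\theta+1)N.
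\]
The pairs $(\Phi_j,\Psi_j^*)$ with $j\le i$ are functions of $(\Theta,Z_i)$. So the chain rule, Lemma~\ref{lem:level} and (\ref{eq:par1}) yield
\begin{equation}\label{eq:lower}
H(\Phi,\Psi^*|\Theta)\ge LN+\ell\big(pN-\E\nu(\pi)\big)-2\lambda'\ell N-\big(2Dp(2\theta+1)+\theta+1\big)N.
\end{equation}
In the other direction, $\Psi$ has $LN+\ell(pN-n\sum_i|\mc Q_i|)$ bits. Given $(\Psi,\Theta)$, we obtain $\Psi^*$ from the differences $Y^{(i)}[B^*]-Y^{(i)}[B]$, which vanish wherever $B$ and $B^*$ agree. Thus $H(\Psi^*|\Psi,\Theta)\le p\ell\zeta N\le\lambda'\ell N$. With (\ref{eq:normal}) and the definition of $g$, this gives
\begin{equation}\label{eq:upper}
H(\Phi,\Psi^*|\Theta)\le LN+\ell(pN-\gamma n)+\lambda'\ell N+(\mu+3)N.
\end{equation}
Comparing (\ref{eq:lower}) and (\ref{eq:upper}),
\[
\gamma n-\E\nu(\pi)\le(3\lambda'+C/\ell)N\le4\lambda'N<\lambda n.
\]
Some value of $\pi$ therefore has score above $(\gamma-\lambda)n$. By Lemma~\ref{lem:overlay} the machine halts. This proves (b). \done

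\begin{rem}\rm
Our source is uniform on the edges of a semi-regular bipartite graph, and the channel inputs are the edges of another. With a uniform input, $H(S)=H(Y_1)$, $H(T)\le H(Y_2)$ and $H(S,T)\le H(Y_1,Y_2)$; the middle inequality uses $\gamma\le\sum_i|\mc P_i|$. By Theorems 1 and 3 of \cite{CP}, the tuple $(0,H(S),H(T),H(S|T),H(T|S))$ lies in $\mc R_{\rm G}\cap\mc C_{\rm G}$ whether or not the machine halts. The undecidable part is thus exactly the matching of graph structures left open in \cite{CP}.
\end{rem}

\section{The Loss of Conventional Separation}\label{sec:price}

\subsection{Summary of Results}

In this section the channel may be noisy. The constant $\rho$ is defined in (\ref{eq:rho}).

\begin{thm}\label{thm:price}
For every source pair and every broadcast channel:
\begin{itemize}
\item[(a)] $\kappa_{\rm sep}\le\rho\,\kappa^*$;
\item[(b)] if $\mc R_{\rm G}\cap\mc C_{\rm G}\ne\emptyset$, then $\kappa_{\rm sep}\le\rho$.
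\end{itemize}
Neither statement holds with a smaller constant, even for deterministic channels.
\end{thm}

\begin{rem}\rm
For deterministic channels, $\kappa_{\rm sep}$ is given by the single-letter regions of \cite{GW,Han}. So $\kappa^*$, although uncomputable, is determined by these regions within the factor $\rho$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:price}}

We prove (a) and (b) here, and the last assertion in Section~\ref{sec:example}. Write
\[
(a,b,c)=(H(S),H(T),H(S,T)),\quad \iota=a+b-c,\quad \alpha=c-b,\quad\beta=c-a,\quad \tau=\frac{\alpha\beta}{\alpha+\beta},
\]
with $\tau=0$ if $\alpha+\beta=0$. Note that $c=\iota+\alpha+\beta\ge\iota+4\tau$.

\step{Channel coding}
Say that the channel \emph{covers} the sources at bandwidth $\kappa$ if, along a sequence of blocklengths $n$, there are Markov chains $(U,V)\to X^n\to(Y_1^n,Y_2^n)$ with
\[
H(U|Y_1^n)+H(V|Y_2^n)=o(n),\qquad \frac\kappa n\big(H(U),H(V),H(U,V)\big)\to(a',b',c')\ge(a,b,c).
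\]
If $\kappa$ is achievable, this holds with $(U,V)=(S^k,T^k)$, by Fano's inequality.

Under the hypothesis of (b) it holds with $\kappa=1$. To see this, take a tuple in both regions. Counting the vertices and edges of the source graph shows that
\[
(a,b,c)\le(R_0+R_1,\ R_0+R_2,\ R_0+R_1+R_2').
\]
Let $(U,V)$ be a uniform edge of the channel graph. By near regularity, its three normalized entropies are asymptotically at least the right-hand side. Reliable decoding keeps the vertex sets of size $2^{O(n)}$, so Fano's inequality applies and a convergent subsequence exists.

It therefore suffices to show that covering at bandwidth $\kappa$ implies $\kappa_{\rm sep}\le\rho\kappa$.

\begin{lem}\label{lem:points}
If the channel covers the sources at bandwidth $\kappa$, then $\kappa\,\mc C$ contains the point $P=(\iota+\tau,\alpha-\tau,\beta-\tau)$ and the set $\mc F$ of nonnegative triples $(0,R_1,R_2)$ with $R_1\le a$, $R_2\le b$ and $R_1+R_2\le c$.
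\end{lem}
\pf See Appendix~\ref{app:points}.

\step{Source coding}
If $\iota=0$, then $(0,a,b)\in\mc R\cap\mc F$ and we are done. Assume $\iota>0$. Taking $Z$ constant, $Z=S$ and $Z=T$ in (\ref{eq:gw}) gives the points $(0,a,b)$, $(a,0,\beta)$ and $(b,\alpha,0)$. The point $(\iota+2\tau,\alpha-\tau,\beta-\tau)$ is a mixture of the last two, with weights proportional to $\beta$ and $\alpha$. Hence, for each $y\in[0,1]$,
\[
R(y)=y\,(\iota+2\tau,\alpha-\tau,\beta-\tau)+(1-y)(0,a,b)\in\mc R.
\]

\step{Time sharing}
Put $z=y\tau/(\iota+\tau)$. Then $R(y)=(y+z)P+(0,r_1,r_2)$, where
\[
r_1=(1-y)a-z(\alpha-\tau),\qquad r_2=(1-y)b-z(\beta-\tau).
\]
The positive part of $(0,r_1,r_2)$ lies in $t\mc F$ for $t=\max\{1-y,(r_1+r_2)/c\}$. By convexity, $R(y)\in(y+z+t)\kappa\,\mc C$. Substituting for $r_1$ and $r_2$ gives
\begin{equation}\label{eq:ratio}
\frac{\kappa_{\rm sep}}\kappa\le1+\max\Big\{z,\ \frac{(1-y)\iota+z(\iota+2\tau)}c\Big\}.
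\end{equation}
Let $z_0=1/(1+2\sqrt2)$. If $\tau/(\iota+\tau)\le z_0$, take $y=1$; the maximum is then $z\le z_0$. Otherwise choose $y$ so that $z=z_0$. The numerator in (\ref{eq:ratio}) becomes $\iota-z_0(\iota^2/\tau-2\tau)$. This is at most $z_0c$, because
\[
c+\iota^2/\tau-2\tau\ge\iota+2\tau+\iota^2/\tau\ge(1+2\sqrt2)\,\iota.
\]
In both cases $\kappa_{\rm sep}\le(1+z_0)\kappa=\rho\kappa$. \done

\section{Examples Approaching the Bound}\label{sec:example}

Equality above suggests taking $\alpha=\beta=\sqrt2\,\iota$, with sources whose mutual information cannot be extracted. Random edges of expanders are known to have this property \cite{CRZ,MR}.

Let $t$ be a large integer and $d=\lceil2^{\sqrt2\,t}\rceil$. Every regular bipartite Ramanujan graph has a Ramanujan $2$-lift \cite{MSS}. Lifting the complete bipartite graph $K_{d,d}$ a total of $t$ times gives a simple $d$-regular graph $\Gamma$ with $d2^t$ vertices on each side, whose biadjacency matrix has second singular value at most $2\sqrt d$.

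\begin{lem}\label{lem:expander}
There is a number $E_t=(\sqrt2-1)t+O(1)$ such that every random sequence of edges $(U_1,V_1),\ldots,(U_n,V_n)$ of $\Gamma$ satisfies
\[
H(U^n,V^n)\le\frac{H(U^n)+H(V^n)}{\sqrt2}+nE_t.
\]
\end{lem}
\pf See Appendix~\ref{app:expander}.

\medskip
Let $(S,T)$ be a uniform edge of $\Gamma$. Let the channel take an edge as input and give one end to each receiver. Uncoded transmission shows that $\kappa^*\le1$, and the powers of $\Gamma$ show that $\mc R_{\rm G}\cap\mc C_{\rm G}\ne\emptyset$.

Apply Lemma~\ref{lem:expander} conditionally on $Z$ in (\ref{eq:gw}). Every point of $\mc R$ then satisfies
\[
\sqrt2R_0+R_1+R_2\ge\sqrt2\big(H(S,T)-E_t\big)=(2+2\sqrt2)t+O(1).
\]
For reliable channel codes with common message $W_0$, Fano's inequality and Lemma~\ref{lem:expander} give
\begin{align*}
n(\sqrt2R_0+R_1+R_2)&\le\frac{I(W_0;Y_1^n)+I(W_0;Y_2^n)}{\sqrt2}+H(Y_1^n,Y_2^n|W_0)+o(n)\\
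&\le\frac{H(Y_1^n)+H(Y_2^n)}{\sqrt2}+nE_t+o(n).
\end{align*}
So every point of $\mc C$ satisfies
\[
\sqrt2R_0+R_1+R_2\le\sqrt2\log(d2^t)+E_t=(1+2\sqrt2)t+O(1).
\]
It follows that $\kappa_{\rm sep}\ge\rho-O(1/t)$. This completes the proof of Theorem~\ref{thm:price}. \done

\section{Conclusion}\label{sec:concl}

No computable interface is optimal for sending correlated sources over a broadcast channel. This holds already for deterministic channels, where source coding and channel coding are separately solved. On the other hand, the conventional interface needs at most about $26.1\%$ more bandwidth than the best joint scheme, and this figure is exact in the worst case.

The gap $\delta$ in Theorem~\ref{thm:undec} depends on the machine. We do not know the smallest constant factor within which $\kappa^*$ can be computed for deterministic channels; Theorem~\ref{thm:price} shows that it is at most $\rho$. We also do not know whether transmissibility over a fixed channel, such as the Blackwell channel, is decidable.

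\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:overlay}}\label{app:overlay}

Take the test of Lemma~\ref{lem:test} and let $q=2|\mc W|+1$. Let $\mc J$ consist of the following distinct symbols: a symbol $e$, the generators $s\in\Sigma$, and a symbol $\langle w\rangle$ for every prefix $w$ of a reduced word in $\mc W$, including the empty word and the whole word. Identify $[m]$ with $\mc J\times\mb Z_q$, and put $F_j=\{j\}\times\mb Z_q$.

Call $\pi$ \emph{regular} if there are permutations $\pi_j$ of $[n]$ and a coloring $\chi:[n]\to\mb Z_q$ such that, for all $x$ and $j$,
\[
\pi(\{x\}\times F_j)=\{\pi_jx\}\times F_j,\qquad \pi(x,(j,0))=(\pi_jx,(j,\chi(x))).
\]
In that case write $\chi_j(y)=\chi(\pi_j^{-1}y)$. We arrange the levels in lists called \emph{checks}. The \emph{deficit} of a check is $n$ minus the sum of its scores. In describing the first three kinds of check, we assume that $\pi$ is regular.

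\step{Equation checks}
We impose $\pi_{\langle\emptyset\rangle}=\pi_e$ and, for all prefixes of the form $ws$ or $ws^{-1}$ respectively,
\[
\pi_{\langle w\rangle}^{-1}\pi_{\langle ws\rangle}=\pi_e^{-1}\pi_s,\qquad
\pi_{\langle ws^{-1}\rangle}^{-1}\pi_{\langle w\rangle}=\pi_e^{-1}\pi_s.
\]
Each equation is a check with one level. For the first, take $\mc P=\mc Q=\{F_e\cup F_{\langle\emptyset\rangle}\}$. Its score is the number of cycles of $\pi_e^{-1}\pi_{\langle\emptyset\rangle}$. Each of the others has the form $\pi_{j_1}^{-1}\pi_{j_2}=\pi_{j_3}^{-1}\pi_{j_4}$ with four distinct indexes. For it, take
\[
\mc P=\{F_{j_1}\cup F_{j_3},\,F_{j_2}\cup F_{j_4}\},\qquad
\mc Q=\{F_{j_1}\cup F_{j_2},\,F_{j_3}\cup F_{j_4}\}.
\]
Following $\mc Q$-blocks and $\mc P$-blocks alternately shows that the score is the number of cycles of $\pi_{j_4}^{-1}\pi_{j_3}\pi_{j_1}^{-1}\pi_{j_2}$. A permutation with $n-v$ cycles moves at most $2v$ points. So the deficit $v$ is nonnegative, it is zero if the equation holds, and the two sides differ at no more than $2v$ points.

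\step{Color checks}
For each $w\in\mc W$, put $j=\langle w\rangle$ and form one check from the following levels.
\begin{itemize}
\item For each color $c$, take the single $\mc P$-block $\{(e,0),(j,0)\}$ and the single $\mc Q$-block $\{(e,c),(j,c)\}$. The score counts the cycles of $\pi_e^{-1}\pi_j$ all of whose points have color $c$.
\item For each pair $c\ne c'$, take the two $\mc P$-blocks $\{(e,0)\}$ and $\{(j,0)\}$, and the single $\mc Q$-block $\{(e,c),(j,c')\}$. The score counts the points $y$ with $\chi_e(y)=c$ and $\chi_j(y)=c'$.
\end{itemize}
Call $y$ a \emph{collision} if $\chi_e(y)=\chi_j(y)$ but $\pi_e^{-1}y\ne\pi_j^{-1}y$. A point that is not a collision contributes exactly $1$ to the total score. The remaining score comes from monochromatic cycles of length at least two, each of which uses at least two collisions. So the deficit is at least half the number of collisions, and it is zero if there are none.

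\step{Acceptance check}
Let $\mc J'=\{e\}\cup\{\langle w\rangle:w\in\mc W\}$. Include one level for each color vector $(c_j)_{j\in\mc J'}$ with $\{w:c_{\langle w\rangle}=c_e\}\in\mc D$. Its $\mc P$-blocks are the singletons $\{(j,0)\}$, $j\in\mc J'$, and its only $\mc Q$-block is $\{(j,c_j):j\in\mc J'\}$. Its score counts the points $y$ with $\chi_j(y)=c_j$ for all $j\in\mc J'$. The deficit of the check is therefore the number of $y$ with $\{w:\chi_{\langle w\rangle}(y)=\chi_e(y)\}\notin\mc D$.

\step{Regularity checks}
Now let $\pi$ be arbitrary. For each $j$, form a check from the level $\mc P=\mc Q=\{F_j\}$. Each component that it counts is a union of sets $\{x\}\times F_j$, and so is the image of that component. Hence its deficit $v$ is nonnegative, and at least $n-2v$ of these sets are mapped onto sets $\{y\}\times F_j$.

Form one more check with a level for each color $c$. Its only $\mc P$-block is $\mc J\times\{0\}$, and its $\mc Q$-blocks are the singletons of $\mc J\times\{c\}$. The total score counts the rows $x$ whose sites $(x,(j,0))$ all land at positions of one color. All regularity checks have deficit zero when $\pi$ is regular.

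Suppose that these checks have total deficit $v$. Then $\pi$ has the regular form on all but $2v$ rows. By extending the resulting partial maps $\pi_j$ to permutations, we can make $\pi$ regular while changing it on at most $2mv$ sites.

This lowers each score by at most $2mv$. Indeed, a score is the dimension of the space of $z\in\mb F_2^{\mc A}$ with $\partial_{\mc P}z=0$ and $\partial_{\mc Q}(z\circ\pi^{-1})=0$. The vectors in this space that vanish at the changed sites remain in it after the change.

Let $p_0$ be the number of levels in the first three kinds of check, and include $2mp_0$ copies of each regularity check. The change then does not lower the total score. So the maximum of $\nu$ is attained by a regular permutation.

\step{The two cases}
Let $\gamma$ be the number of checks and $p$ the number of levels, counting copies. Only the acceptance check can be empty, and a color check has several levels, so $\gamma\le p$.

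If the machine halts, take an action in which every point passes. Set $\pi_e=\mathrm{id}$, $\pi_s=\sigma_s$ and $\pi_{\langle w\rangle}=\sigma_w$. The graph joining $x$ to $\sigma_wx$, whenever $w\in\mc W$ and these points differ, has degree at most $q-1$. Let $\chi$ be a proper coloring of it. Then $\pi(x,(j,c))=(\pi_jx,(j,c+\chi(x)))$ has all deficits zero, so $\nu(\pi)=\gamma n$.

Conversely, let a regular $\pi$ have total deficit $v$, and define an action by $\sigma_s=\pi_e^{-1}\pi_s$. Hamming distance between permutations is invariant under multiplication and inversion. Summing the errors of the equations along the prefixes of $w$ shows that $\pi_{\langle w\rangle}^{-1}$ and $\sigma_w^{-1}\pi_e^{-1}$ differ at no more than $2v$ points. Discard these points for all $w\in\mc W$, all collisions, and the points rejected by the acceptance check. At most $(2|\mc W|+3)v$ points are discarded. For each remaining $y$, the point $\pi_e^{-1}y$ passes. If the machine does not halt, it follows that $v\ge\lambda n$ with $\lambda=\min\{\lambda_0,1\}/(2|\mc W|+3)$. \done

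\section{Proof of Lemma \ref{lem:normal}}\label{app:normal}

Since $\kappa^*<1+\delta$, a $(k,n,\delta)$-transmission system with $n=\lceil(1+\delta)k\rceil$ exists for all large $k$. Append $n-k$ independent source letters, which are not transmitted. Denote the resulting source block by $(S,\tilde T)$, where $\tilde T=(\tilde A,\tilde\Phi)$, and the channel input by $(Y,B,G)$. Put $\delta_1=3\delta h=(L+p\ell)^{-2}$.

By Fano's inequality, each of $H(S|Y)$ and $H(\tilde T|B,G,\Psi)$ is at most $(n-k)h+1+\delta kh$. For large $k$ this is at most $\delta_1n$. Since $S$ is uniform and $Y$ has the same alphabet,
\[
H(Y)\ge H(S)-N,\qquad I(\tilde A;S,Y)\le H(Y|S)\le H(S|Y)\le\delta_1N,\qquad H(\tilde\Phi|B,\Psi)\le gn+N.
\]

Marton's inequality \cite{M86} states that any law $P$ on $N$ coordinates can be coupled with a product law $Q$ so that the expected Hamming distance is at most $\sqrt{N\,D(P\|Q)}$. Apply it given each value of $(S,Y)$, and use Jensen's inequality. We obtain a uniform $A$, independent of $(S,Y)$, with $\E\, d_H(A,\tilde A)\le N\sqrt{\delta_1}$.

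Let $\Phi$ be computed from $(S,A)$. Given $(A,\tilde A,\tilde\Phi)$, it is specified by $L+p\ell$ bits for each site where the addresses differ, hence by at most $N$ bits on average. Since $H(\tilde A)=\mu N$, inequality (\ref{eq:normal}) follows.

Finally, given $(S,Y)$, draw the values $f(a)$ independently of each other and of $A$, using for $f(a)$ the conditional law of $B$ given $(S,Y)$ and $A=a$. Then $(S,Y,f)$ is independent of $A$, and $(S,Y,A,f(A))$ has the law of $(S,Y,A,B)$. \done

\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

Put $\e=(4p\ell+10\mu+9)/L$.

\step{Distances are nearly preserved}
Suppose that each of $A$ and $A'$ is uniform and independent of $\Omega$. Their joint law may depend on $\Omega$. With $B=f(A)$ and $B'=f(A')$, we claim that
\begin{equation}\label{eq:iso}
\big|\E\, d_H(A,A')-\E\, d_H(B,B')\big|\le\e N.
\end{equation}
The variables $\Psi_1,\ldots,\Psi_p$ have at most $p\ell N$ bits in total, and $gn\le(p\ell+1)N$. So (\ref{eq:normal}) gives
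\[
H(\Phi_{p+1}|A,B,\Psi_{p+1})\le(2p\ell+\mu+3)N.
\]
Also $H(\Psi_{p+1}|A,B)\le LN$, while $H(\Phi_{p+1}|A,B)\ge(L-2\mu-1)N$ by Lemma~\ref{lem:sample}(a). Hence each of $\Phi_{p+1}$ and $\Psi_{p+1}$ has entropy at most $(2p\ell+3\mu+4)N$ given the other and $(A,B)$. The same holds for the primed variables.

Let $\Xi=(A,A',B,B')$. It follows that $H(\Phi_{p+1},\Phi'_{p+1}|\Xi)$ and $H(\Psi_{p+1},\Psi'_{p+1}|\Xi)$ differ by at most $2(2p\ell+3\mu+4)N$. The first pair consists of $N+d_H(A,A')$ distinct entries of $S$. By Lemma~\ref{lem:sample}(a), its conditional entropy lies between
\[
L\big(N+\E\, d_H(A,A')\big)-(4\mu+1)N\quad\text{and}\quad L\big(N+\E\, d_H(A,A')\big).
\]
The second pair satisfies the same bounds with $B,B'$. This proves (\ref{eq:iso}).

\step{Orthogonal expansion}
Fix a value of $\Omega$ and a site $\beta$. For $x\in\mb Z_M^{\mc A}$, let $F(x)\in\mb R^M$ be the standard basis vector indexed by $f(x)_\beta$. Take the Efron--Stein expansion $F=\sum_{\mc U\subseteq\mc A}F_{\mc U}$ under the uniform law. Here $F_{\mc U}$ depends only on the coordinates in $\mc U$, and has mean zero in each of them. The weights $w_{\mc U}=\E\|F_{\mc U}\|^2$ sum to $1$. Put
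\[
\xi_\beta=w_\emptyset-\frac1M=\sum_j\Big(\Pr[f(x)_\beta=j]-\frac1M\Big)^2,\qquad \eta_\beta=\sum_{|\mc U|\ge2}w_{\mc U}.
\]
If the coordinates in a set $\mc I$ are resampled, then $f(x)_\beta$ is unchanged with probability $\sum_{\mc U\cap\mc I=\emptyset}w_{\mc U}$.

First apply (\ref{eq:iso}) with all coordinates resampled. This gives $\E\sum_\beta\xi_\beta\le\e N$. Next resample each coordinate with probability $1/2$. An input coordinate is then unchanged with probability $(1+1/M)/2$, and output $\beta$ with probability
\[
\sum_{\mc U}2^{-|\mc U|}w_{\mc U}\le\frac{1+1/M}2+\frac{\xi_\beta}2-\frac{\eta_\beta}4.
\]
So (\ref{eq:iso}) gives $\E\sum_\beta\eta_\beta\le6\e N$.

\step{Each output follows one input}
This step is a version of the Friedgut--Kalai--Naor theorem \cite{FKN,ADFS}. We prove it by splitting the coordinates in two, as in \cite{JOW}. Keep $\Omega$ and $\beta$ fixed and write $\eta=\eta_\beta$. Let $F'=\sum_{|\mc U|\le1}F_{\mc U}$ and $w(\mc I)=\sum_{\alpha\in\mc I}w_{\{\alpha\}}$.

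Fix $\mc I\subseteq\mc A$ and take independent uniform $x,x'$. Form $u$ from $x$ by using the coordinates of $x'$ on $\mc I$, and form $v$ by using them outside $\mc I$. Then $F'(x)+F'(x')=F'(u)+F'(v)$. Let $\mc G$ be the event that $\|F-F'\|<1/4$ at all four points. Markov's inequality gives $\Pr[\mc G^c]\le64\eta$. On $\mc G$, the integer vector $F(x)+F(x')-F(u)-F(v)$ has norm below $1$ and so vanishes. Thus $F(x)$ equals $F(u)$ or $F(v)$.

The events $\mc E_1=\{\|F'(x)-F'(u)\|>1/2\}$ and $\mc E_2=\{\|F'(x)-F'(v)\|>1/2\}$ depend on disjoint sets of coordinates, so they are independent. On $\mc G$ they coincide with $\{F(x)\ne F(u)\}$ and $\{F(x)\ne F(v)\}$. The latter events have probabilities at least $w(\mc I)$ and $w(\mc I^c)$. Therefore
\[
\Pr[\mc E_1]\Pr[\mc E_2]\le64\eta,\qquad w(\mc I)\le\Pr[\mc E_1]+64\eta,\qquad w(\mc I^c)\le\Pr[\mc E_2]+64\eta,
\]
and so $w(\mc I)w(\mc I^c)\le192\eta$. Averaging over all $\mc I$ gives $w(\mc A)^2-\sum_\alpha w_{\{\alpha\}}^2\le768\eta$.

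Call $\beta$ \emph{good} if $\eta_\beta\le10^{-4}/M$ and $\xi_\beta\le1/(4M^2)$. For good $\beta$ we have $w(\mc A)\ge1/4$. The site $\alpha=\alpha(\beta)$ of largest weight then satisfies $w(\mc A)-w_{\{\alpha\}}\le3072\eta$. Let $\psi_\beta(j)$ be a most likely value of $f(x)_\beta$ given $x_\alpha=j$. The largest entry of a probability vector is at least its squared norm, so
\[
\Pr[f(x)_\beta\ne\psi_\beta(x_\alpha)]\le1-w_\emptyset-w_{\{\alpha\}}\le3073\eta.
\]
If $\psi_\beta$ missed a value, that value would have probability at most $3073\eta<1/(2M)$, contradicting the bound on $\xi_\beta$. So $\psi_\beta$ is a permutation.

For the remaining $\beta$, choose $\alpha(\beta)$ and the permutation $\psi_\beta$ arbitrarily. By Markov's inequality, their expected number is at most $(6\cdot10^4M+4M^2)\e N$. Since $M\ge2$,
\begin{equation}\label{eq:follow}
\E\,\big|\{\beta:B_\beta\ne\psi_\beta(A_{\alpha(\beta)})\}\big|\le\e_1N,\qquad \e_1=5\cdot10^4M^2\e.
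\end{equation}

\step{Almost every input is followed}
Let $\mc I$ be the set of sites that are not of the form $\alpha(\beta)$. It is determined by $\Omega$. Obtain $A'$ by adding $1$ to the coordinates of $A$ in $\mc I$. Then $A'$ is uniform and independent of $\Omega$, and $d_H(A,A')=|\mc I|$. Applying (\ref{eq:follow}) to both vectors gives $\E\, d_H(B,B')\le2\e_1N$. By (\ref{eq:iso}), $\E|\mc I|\le(2\e_1+\e)N$.

Changing the map $\beta\mapsto\alpha(\beta)$ at $|\mc I|$ points makes it a permutation. Call its inverse $\pi$, and put $\phi_\alpha=\psi_{\pi(\alpha)}$. Then $\E\, d_H(B,B^*)\le(3\e_1+\e)N\le\zeta N$. \done

\section{Proof of Lemma \ref{lem:level}}\label{app:level}

The permutation $\pi$ may depend on $S$ and may have entropy of order $N\log N$, so we cannot condition on it. We condition instead on a labeling that takes a bounded number of bits per site.

\step{Labeling}
Fix $i\le p$. Form a graph on $\mc A\cup\{o\}$, where $o$ is a new vertex. \emph{Source edges} join sites in a common $\mc P_i$-block, and join $o$ to each site that lies in no $\mc P_i$-block. \emph{Channel edges} are defined in the same way from $\mc Q_i$ and the images of the sites under $\pi$. This graph has $\nu_i(\pi)+1$ components. Choose a rooted spanning forest with $o$ as one of the roots. Choose a residue $r$ modulo $D$ such that at most $N/D$ of the non-root sites have depth congruent to $r$.

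Give class $0$ to these sites and to the root sites. Any other site has depth congruent to $r+t$ for a unique $t\in[D-1]$. Give it class $2t-1$ if it is joined to its parent by a source edge, and class $2t$ otherwise. The parent of a site of positive class is either $o$ or a site of smaller class. If $\mc I_c$ is the set of sites of class $c$, then
\begin{equation}\label{eq:classes}
\sum_{c\ge1}|\mc I_c|\ge N-\nu_i(\pi)-N/D.
\end{equation}
Make all these choices as fixed functions of $\pi$. Let $\Lambda_i$ list the sets $\mc I_c$ and $\pi(\mc I_c)$ for all $c$, so that $H(\Lambda_i)\le2N\log(2D)$. Put $\Theta=(A,B,B^*,\Lambda_1,\ldots,\Lambda_p)$. Then $H(\Theta)\le\theta N$.

\step{Revealing the classes in order}
For odd $c$, let $E_c$ be the restriction of $S^{(i)}[A]$ to $\mc I_c$. For even $c\ge2$, let $E_c$ be the restriction of $Y^{(i)}[B^*]$ to $\pi(\mc I_c)$. Let $P_c$ list the components of $S^{(i)}[A]$ on $\bigcup_{c'<c}\mc I_{c'}$, and those of $Y^{(i)}[B^*]$ on the image of this set. Each restriction is listed in the natural order of its positions.

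Consider a component of $E_c$, and use $\mc P_i$-blocks for odd $c$ and $\mc Q_i$-blocks for even $c$. Either its position lies in no block, or its block contains a position of smaller class. In the second case, subtract the selected entry at the first such position. Call the resulting vector $E'_c$.

Then $E'_c$ is a function of $(\Lambda_i,\Phi_i,\Psi_i^*)$. Given $(\Lambda_i,P_c)$, the vectors $E'_1,\ldots,E'_{c-1}$ are known, and $E_c'$ and $E_c$ determine each other. By the chain rule,
\begin{equation}\label{eq:chain}
H(\Phi_i,\Psi_i^*|\Theta,Z_{i-1})\ge\sum_{c=1}^{2D-2}H(E_c|\Theta,Z_{i-1},P_c).
\end{equation}

Fix $c$ and put $\Xi=(\Lambda_i,Z_{i-1},P_c)$. Its entropy satisfies
\[
H(\Xi)\le\theta N+2\ell N(1+K+\cdots+K^{i-1})\le\theta N+4\ell NK^{i-1}.
\]
Let $J$ be the vector of addresses, reduced modulo $K^i$, that selects $E_c$. The variables $S$, $Y$ and $\Xi$ are determined by $\Omega$ and the coordinates of $A$ outside $\mc I_c$. Given these, $J$ is uniform; for even $c$ this uses that each $\phi_\alpha$ is a permutation. So Lemma~\ref{lem:sample}(b) applies, and
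\[
H(E_c|\Theta,Z_{i-1},P_c)\ge H(E_c|J,\Xi)-\theta N\ge\ell\,\E|\mc I_c|-4\ell N/K-(2\theta+1)N.
\]
Substituting in (\ref{eq:chain}) and using (\ref{eq:classes}) proves the lemma. \done

\section{Proof of Lemma \ref{lem:points}}\label{app:points}

The pair $(U,V)$ acts as the output of a virtual deterministic channel, a viewpoint also used in \cite{KC}. Let $W$ be generated from $(U,V)$, and apply (\ref{eq:marton}) to $n$ uses of the channel. Up to $o(n)$, the four right-hand sides are at least
\[
\min\{I(W;U),I(W;V)\},\quad H(U),\quad H(V),\quad \min\{I(W;U),I(W;V)\}+H(U,V|W).
\]
From here on, information quantities are multiplied by $\kappa/n$ and taken in the limit. A constant $W$ gives $\mc F\subseteq\kappa\,\mc C$.

Put $r=\iota+\tau$, so that $P=(r,a-r,b-r)$. If $r=0$ then $P\in\mc F$, so assume $r>0$. It suffices to find $W$ with
\begin{equation}\label{eq:goal}
I(W;U)=I(W;V)=r,\qquad H(U,V|W)\ge a+b-2r=c-r-\tau.
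\end{equation}
Define $\iota',\alpha',\beta',\tau',r'$ from $(a',b',c')$ in the same way as their unprimed versions. Let $W$ record an independent random choice and, according to it, reveal $U$ with probability $u$, reveal $V$ with probability $v$, reveal both with probability $w$, and otherwise reveal nothing. Then
\begin{gather*}
I(W;U)=(u+w)a'+v\iota',\qquad I(W;V)=(v+w)b'+u\iota',\\
H(U,V|W)=u\beta'+v\alpha'+(1-u-v-w)c'.
\end{gather*}

Suppose first that $r>r'$. Since $r\le\min\{a',b'\}$, both $\alpha'$ and $\beta'$ are positive. Take $u=(b'-r)/\beta'$ and $v=(a'-r)/\alpha'$. Their sum would equal $1$ at $r=r'$, so we may take $w=1-u-v\ge0$. Both mutual informations equal $r$, and $H(U,V|W)=a'+b'-2r$. Thus (\ref{eq:goal}) holds.

Now suppose that $r\le r'$. Take $w=0$, and choose $u,v\ge0$ with $u+v=r/r'$ and $u\alpha'=v\beta'$. Both mutual informations again equal $r$, and $H(U,V|W)=c'-r-r\tau'/r'$. With $x=c'-c\ge0$, it remains to show that $r\tau'/r'\le\tau+x$.

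This is clear if $x\ge\iota$. Otherwise, note that $\iota'\ge\iota-x$, $\alpha'\le\alpha+x$ and $\beta'\le\beta+x$. The identity $\tau=\min_{0\le s\le1}\{s^2\alpha+(1-s)^2\beta\}$ gives $\tau'\le\tau+x$. Hence
\[
\frac{\tau'}{\iota'+\tau'}\le\frac{\tau+x}{(\iota-x)+(\tau+x)}=\frac{\tau+x}r,
\]
as required. \done

\section{Proof of Lemma \ref{lem:expander}}\label{app:expander}

Subtract $2^{-t}$ from every entry of the biadjacency matrix of $\Gamma$. The resulting matrix has norm at most $1$ from $\ell^1$ to $\ell^\infty$, and at most $2\sqrt d$ from $\ell^2$ to $\ell^2$. By the Riesz--Thorin theorem, its norm from $\ell^{\sqrt2}$ to the dual space is at most $(2\sqrt d)^{2-\sqrt2}$. Bound the subtracted constant matrix by H\"older's inequality. For nonnegative functions $\varphi,\psi$ of unit $\ell^{\sqrt2}$ norm, we obtain
\[
\sum_{(u,v)\text{ an edge}}\varphi(u)\psi(v)\le(2\sqrt d)^{2-\sqrt2}+2^{-t}(d2^t)^{2-\sqrt2}=:2^{E_t}.
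\]
Both terms are of order $2^{(\sqrt2-1)t}$, so $E_t=(\sqrt2-1)t+O(1)$.

For a random edge $(U,V)$, take $\varphi=p_U^{1/\sqrt2}$ and $\psi=p_V^{1/\sqrt2}$. Jensen's inequality gives
\[
H(U,V)-\frac{H(U)+H(V)}{\sqrt2}=\E\log\frac{\varphi(U)\psi(V)}{p(U,V)}\le E_t.
\]
For a sequence of edges, apply this to $(U_j,V_j)$ given $(U^{j-1},V^{j-1})$ and sum over $j$. The lemma follows because $\sum_jH(U_j|U^{j-1},V^{j-1})\le H(U^n)$, and likewise for $V^n$. \done

\end{document}
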